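\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ir}{ir}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\coker}{coker}

\title[Irregularity of twisted Gauss-Manin systems]{Irregularity of twisted Gauss-Manin systems by a global index computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Let $f$ and $g$ be algebraically independent polynomials in two variables. A theorem of C. Roucairol gives the irregularity number of $\cH^0(f_+(\cO e^g))$ at any point of $\PP^1$ as an intersection number attached to the map $(f,g)$. We give a short proof of it. We add to $g$ a function of $f$ with a pole of high order at the given point, and compute in two ways the change in a global Euler characteristic. The ingredients are the index of a differential operator acting on polynomials, the regularity of the ordinary Gauss-Manin systems, and the Riemann-Hurwitz formula.
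\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
For $g\in\CC[x,y]$, let $\cO_{\CC^2}e^g$ be the algebraic $\cD$-module given by the connection $d+dg$ on $\cO_{\CC^2}$. Its direct image $f_+(\cO_{\CC^2}e^g)$ by a second polynomial $f$ has holonomic cohomology modules on the affine line. For $g=0$ these are the Gauss-Manin systems of $f$, whose singularities are regular. For arbitrary $g$, their generic fibres were described by F. Maaref \cite{Maa} and their irregularity numbers by C. Roucairol \cite{Ro1}.

The proof in \cite{Ro1} is local on a compactification of $\CC^2$. It uses Z. Mebkhout's irregularity complex, the commutation of this complex with proper direct images, and C. Sabbah's local comparison theorem \cite{Sa1}, which relates it to nearby cycles. The local results are then assembled by means of Whitney stratifications and the isotopy lemma.

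Roucairol later replaced $\cO$ by any regular holonomic module $\mathcal{M}$, and expressed the irregularity through the characteristic cycles of $(f,g)_+\mathcal{M}$ \cite{Ro2}. To recover the formula of \cite{Ro1} from this, one must also compute these cycles. The formal structure of the direct image is studied in \cite{Ro3} and \cite{Sa2}, by nearby cycles of irregular $\cD$-modules on blown-up surfaces. The argument of \cite{Ro3} takes the irregularity number from \cite{Ro2}.

\subsection{}
Our purpose is to prove the main theorem of \cite{Ro1} without any local theory of irregular $\cD$-modules in two variables. Let us state it.

Suppose that $f$ and $g$ are algebraically independent. Choose any smooth projective compactification $\XX$ of $\CC^2$ on which $(f,g)$ extends to a morphism $\Phi=(F,G):\XX\to\PP^1\times\PP^1$. Let $D=\XX\setminus\CC^2$ be the reduced boundary divisor, and let $\Gamma$ be the critical divisor of $\Phi$, that is, the divisor of zeros of its Jacobian.

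Fix $c\in\PP^1=\CC\cup\{\infty\}$ and put $U=\CC\setminus\{c\}$, so that $U=\CC$ if $c=\infty$. The cycles $\Delta_1$ and $\Delta_2$ are obtained from the direct image cycles $\Phi_*\Gamma$ and $\Phi_*D$ by keeping, with their multiplicities, the components which meet $U\times\CC$. We write $I_{(c,\infty)}$ for the local intersection number at $(c,\infty)$. It is zero when one of the two cycles misses this point.

\begin{theorem}[Roucairol]\label{main}
If $f,g\in\CC[x,y]$ are algebraically independent, then at every $c\in\PP^1$ the module $\cH^0(f_+(\cO_{\CC^2}e^g))$ has irregularity number
$$I_{(c,\infty)}(\Delta_1,\PP^1\times\{\infty\})+I_{(c,\infty)}(\Delta_2,\PP^1\times\{\infty\}).$$
\end{theorem}

\subsection{}
Here is the argument for $c=\infty$. If we twist a holonomic module on the $t$-line by $e^{t^N}$ with $N$ large, its de Rham Euler characteristic increases by
$$N\cdot(\text{rank})-(\text{irregularity number at }\infty).$$
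This is a computation with degrees of polynomials (Section \ref{line}). For $f_+(\cO_{\CC^2}e^g)$, the twist amounts to replacing $g$ by $g+f^N$. The same computation, applied to ordinary Gauss-Manin systems, shows that the increase is also the difference between the Euler characteristics of the general fibres of $g$ and of $g+f^N$ (Section \ref{topo}). These fibres are algebraic curves, and the Riemann-Hurwitz formula gives the difference as an affine function of $N$. Theorem \ref{main} is the equality of the constant terms (Section \ref{ind}). The formula of \cite{Ro1} for algebraically dependent polynomials follows in the same way (Section \ref{dep}).

Apart from the formalism of direct images and basic facts on $\cD$-modules in one variable, the only theorem on differential equations that we quote is the classical one on untwisted Gauss-Manin systems (Theorem \ref{GM}).

The separate ingredients are known, and our contribution is their combination. The index computation of Section \ref{line} is classical; see \cite{Mal1}, \cite{Mal2} and \cite[\S2.9]{Ka}. Lemma \ref{L2} is the numerical form of results of Dimca-Saito \cite{DS} and Sabbah \cite{Sa1}. We prove both below. Twisting by a highly ramified object of rank one is a device familiar from Deligne's work on local constants \cite{De2}, and the comparison of $g$ with $g+f^N$ goes back to Iomdin \cite{Io}. Twists by exponentials of functions of $f$ are used locally in \cite{Ro3} to detect exponential factors. Our Riemann-Hurwitz count is a global version of the one made over a small punctured disc in \cite[\S5]{Ro1}.

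\section{Holonomic modules on the line twisted by an exponential}\label{line}

\subsection{Definitions}
Let $A=\CC[\tau]\langle\partial\rangle$ be the Weyl algebra, graded by giving $\tau$ weight $1$ and $\partial$ weight $-1$. For $P=\sum_{i=0}^r a_i(\tau)\partial^i$ with $a_r\neq0$, the highest weight occurring in $P$ is
$$w(P)=\max_i\,(\deg a_i-i).$$
Since $A$ has no zero divisors, $w(PQ)=w(P)+w(Q)$.

We recall the following standard facts (see \cite{Mal1}, \cite{Mal2}). A holonomic $A$-module $M$ has finite length. Its rank $\rk M=\dim_{\CC(\tau)}\CC(\tau)\otimes_{\CC[\tau]}M$ and its irregularity number at infinity $\ir M$ are nonnegative integers. They are additive in exact sequences and depend only on the differential module $\CC(\tau)\otimes_{\CC[\tau]}M$. The number $\ir M$ vanishes exactly when $M$ is regular at infinity. For a single equation, by definition,
\begin{equation}\label{fuchs}
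\rk(A/AP)=r,\qquad \ir(A/AP)=w(P)-(\deg a_r-r).
\end{equation}

\begin{defi}
For $h\in\CC[\tau]$, let $Me^h$ be the $\CC[\tau]$-module $M$ on which $\partial$ acts by $\partial+h'$. When $\partial:M\to M$ has finite dimensional kernel and cokernel, put
$$\chi(M)=\dim\coker\partial-\dim\ker\partial.$$
\end{defi}

\subsection{On the Euler characteristic of a twisted module}

\begin{lemm}\label{index}
For $P\neq0$, the number $\chi(A/AP)$ is defined and equals $w(P)$.
\end{lemm}

\begin{proof}
Left multiplication by $\partial$ and right multiplication by $P$ are commuting injective maps of $A$. By the snake lemma, the kernel and cokernel of $\partial$ on $A/AP$ are isomorphic to those of $P$ on $A/\partial A\simeq\CC[\tau]$. On this space $P$ acts by $P^*(v)=\sum_i(-1)^i(a_iv)^{(i)}$. With $w=w(P)$, we have
$$P^*(\tau^k)=\lambda(k)\,\tau^{k+w}+\text{terms of lower degree}.$$
Each $i$ with $\deg a_i-i=w$ contributes to $\lambda(k)$ a polynomial in $k$ of degree exactly $i$, so $\lambda$ is a nonzero polynomial. Hence, for $k$ large, $P^*$ maps the space of polynomials of degree $<k$ into that of polynomials of degree $<k+w$, and induces a bijection between the quotients of $\CC[\tau]$ by these spaces. Therefore $\dim\coker P^*-\dim\ker P^*=(k+w)-k=w$.
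\end{proof}

\begin{prop}\label{twist}
Let $M$ be a holonomic $A$-module and let $N>\ir M$ be an integer. Then $\chi(M)$ and $\chi(Me^{\tau^N})$ are defined, and
$$\chi(Me^{\tau^N})-\chi(M)=N\rk M-\ir M.$$
\end{prop}

\begin{proof}
$\bullet$ Suppose first that $M=A/AP$. Then $Me^{\tau^N}\simeq A/AP_N$, where
$$P_N=\sum_{i=0}^r a_i\,(\partial-N\tau^{N-1})^i.$$
The $i$-th term has highest weight $(\deg a_i-i)+iN$. By \eqref{fuchs} we have $\deg a_i-i<(\deg a_r-r)+N$, so this weight is strictly largest for $i=r$. Thus
$$w(P_N)=(\deg a_r-r)+rN=w(P)-\ir M+N\rk M,$$
and Lemma \ref{index} gives the conclusion.

$\bullet$ For fixed $N$, if the conclusion holds for two terms of a short exact sequence, it holds for the third. The composition factors of $M$ have irregularity number $<N$, so it suffices to treat simple modules. A simple $\CC[\tau]$-torsion module is of the form $A/A(\tau-a)$, so the conclusion holds for all holonomic torsion modules. Now write any simple $M$ as $A/J$, and take a nonzero $P\in J$ of minimal order. Euclidean division in $\CC(\tau)\langle\partial\rangle$ shows that $J/AP$ is a torsion module. In particular $\ir(A/AP)=\ir M<N$, and we conclude by the exact sequence $0\to J/AP\to A/AP\to M\to0$.
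\end{proof}

\section{The irregularity in terms of two general fibres}\label{topo}

\subsection{Notations}
In this section $f$ is nonconstant and $g$ is arbitrary. The word \emph{general} means outside a finite set. Let $t$ be the coordinate on the target of $f$. To move $c$ to infinity, put
$$\tau=t\quad\text{if }c=\infty,\qquad \tau=\frac{1}{t-c}\quad\text{if }c\in\CC.$$
Then $Y=f^{-1}(U)$ is a smooth affine surface and $u=\tau\circ f$ is a regular function on $Y$.

For $p,q\in\cO(Y)$, the cohomology modules of $p_+(\cO_Ye^q)$ are holonomic \cite[Theorem 3.2.3]{HTT}. We regard them as $A$-modules, and we extend $\rk$, $\ir$ and $\chi$ to complexes by taking alternating sums over cohomology modules.

Let $R$ be the alternating sum of the ranks of the modules $\cH^k(f_+(\cO_{\CC^2}e^g))$, and $IR_c$ the alternating sum of their irregularity numbers at $c$. Over $U$, the change of coordinate from $t$ to $\tau$ identifies $f_+(\cO_{\CC^2}e^g)$ with $u_+(\cO_Ye^g)$. Hence
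\begin{equation}\label{move}
R=\rk u_+(\cO_Ye^g),\qquad IR_c=\ir u_+(\cO_Ye^g).
\end{equation}

We use the classical regularity and comparison theorems in the following form (see \cite{De1}, or \cite[Theorems 6.1.5 and 7.1.1]{HTT}).

\begin{theo}\label{GM}
For $p\in\cO(Y)$, the Gauss-Manin system $\cH^k(p_+\cO_Y)$ is regular at infinity, and its rank is $\dim H^{k+1}(p^{-1}(\rho),\CC)$ for general $\rho\in\CC$.
\end{theo}

We denote by $\beta(p)$ the topological Euler characteristic of the general fibre $p^{-1}(\rho)\subset Y$. If $p$ is constant, this fibre is empty and $\beta(p)=0$.

\subsection{Comparison of $g$ and $g+u^N$}

\begin{theo}\label{fibres}
For all sufficiently large integers $N$,
$$\beta(g)-\beta(g+u^N)=NR-IR_c.$$
\end{theo}

For $q\in\cO(Y)$, let $E(q)$ be the Euler characteristic of the complex $(\Omega^\bullet(Y),d+dq\wedge)$ of algebraic differential forms. We shall see that both sides above are equal to $E(g+u^N)-E(g)$.

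\begin{lemm}\label{L1}
Let $p,q\in\cO(Y)$. Then $E(q)$ is well defined. If the integer $N$ exceeds the irregularity number at infinity of every cohomology module of $p_+(\cO_Ye^q)$, then
$$E(q+p^N)-E(q)=N\rk p_+(\cO_Ye^q)-\ir p_+(\cO_Ye^q).$$
\end{lemm}

\begin{lemm}\label{L2}
For every $p\in\cO(Y)$, we have $E(p)=E(0)-\beta(p)$.
\end{lemm}

\begin{proof}[Proof of Lemma \ref{L1}]
As $Y$ is affine, $p_+(\cO_Ye^q)$ is represented by the usual complex $\Omega^{\bullet+2}(Y)[\partial]$, with differential
$$\omega\,\partial^j\longmapsto(d\omega+dq\wedge\omega)\,\partial^j-(dp\wedge\omega)\,\partial^{j+1}.$$
Multiplication by $\partial$ is injective on this complex, and its cokernel is $(\Omega^{\bullet+2}(Y),d+dq\wedge)$. By the long exact sequence and the finiteness in Proposition \ref{twist}, the cokernel has finite dimensional cohomology and
$$E(q)=\chi(p_+(\cO_Ye^q)).$$
The same holds for $q+p^N$. By the projection formula \cite[Corollary 1.7.5]{HTT},
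$$\cH^k(p_+(\cO_Ye^{q+p^N}))\simeq\cH^k(p_+(\cO_Ye^q))\,e^{\tau^N}.$$
It remains to apply Proposition \ref{twist} for each $k$ and take the alternating sum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
By Theorem \ref{GM}, every $\cH^k(p_+\cO_Y)$ has irregularity number $0$ at infinity, and $\rk p_+\cO_Y=-\beta(p)$. Apply Lemma \ref{L1} with $q=0$ and $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibres}]
The difference $E(g+u^N)-E(g)$ equals $\beta(g)-\beta(g+u^N)$ by Lemma \ref{L2}. For $N$ large it equals $NR-IR_c$, by \eqref{move} and Lemma \ref{L1} with $p=u$ and $q=g$.
\end{proof}

\section{The case of algebraically independent polynomials}\label{ind}

We return to the hypotheses of Theorem \ref{main}.

\subsection{Only the degree zero contributes}

\begin{prop}\label{conc}
For $k\neq0$, the module $\cH^k(f_+(\cO_{\CC^2}e^g))$ has rank zero. Consequently $IR_c$ is the irregularity number of $\cH^0(f_+(\cO_{\CC^2}e^g))$ at $c$.
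\end{prop}

\begin{proof}
Let $V\subset\CC$ be the complement of the critical values of $f$, and $W=f^{-1}(V)$. Over $V$, the direct image is computed by the relative de Rham complex
$$\cO(W)\longrightarrow\Omega^1_{W/V}(W),\qquad a\longmapsto da+a\,dg,$$
placed in degrees $-1$ and $0$. We must show that this map is injective. Suppose that $a\neq0$ is in its kernel. Choose a point of $W$ where neither $a$ nor $df\wedge dg$ vanishes, and let $C$ be the component of the fibre of $f$ through this point. On $C$ we have $dg=-da/a$, so $dg$ has at most simple poles on the smooth completion of $C$. But $g|_C$ is nonconstant, so it has a pole on this completion, and there $dg$ has a pole of order at least $2$. This is a contradiction.
\end{proof}

\subsection{Geometric computation of the irregularity}
Let $(t,s)$ be the coordinates on $\PP^1\times\PP^1$, and let $n$ be the degree of $\Phi$. Write
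$$\Delta_1+\Delta_2=\sum_Z m_ZZ,$$
where the $Z$ are distinct irreducible curves.

For a rational function $\varphi$ on an irreducible projective curve $Z$ and a point $\xi$ of the normalization $\widetilde Z$, let $\pol_\xi\varphi\geq0$ be the order of the pole of $\varphi$ at $\xi$. Put $\deg_Z\varphi=\sum_\xi\pol_\xi\varphi$. For general $\rho\in\CC$, this is the number of solutions of $\varphi=\rho$ in any given dense Zariski open subset of $Z$, also when $\varphi$ is constant.

\begin{lemm}\label{count}
For all but finitely many $z\in U\times\CC$,
$$\#(f,g)^{-1}(z)=n-\sum_{Z\ni z}m_Z.$$
\end{lemm}

\begin{proof}
Let $B$ be the reduced curve underlying $\Gamma+D$. We exclude the singular points of the curves $Z$, and the images of the points at which $B$ is singular or $\Phi|_B$ is not an immersion. This is a finite set. Let $z\in U\times\CC$ lie outside it. Every curve contracted by $\Phi$ lies in $\Gamma$, so $\Phi^{-1}(z)$ is finite. For $\xi\in\Phi^{-1}(z)$, let $\mu_\xi\geq0$ be the multiplicity of $\Gamma$ at $\xi$.

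A component $C$ of $B$ whose image contains $z$ has exactly $\deg(C\to\Phi(C))$ points over $z$, and none of them lies on another component. By the definition of the direct image of a cycle,
\begin{equation}\label{push}
\sum_{Z\ni z}m_Z=\sum_{\xi\in\Phi^{-1}(z)}\mu_\xi+\#(\Phi^{-1}(z)\cap D).
\end{equation}

The local degree of $\Phi$ at $\xi$ is $1+\mu_\xi$. This is clear if $\mu_\xi=0$. Otherwise, let $v=0$ be a reduced local equation of $B$. As $\Phi|_B$ is an immersion at $\xi$, one of the pairs $(F,v)$, $(G,v)$, say the first, is a system of local coordinates. In these coordinates the Jacobian is $\partial G/\partial v$, which is therefore $v^{\mu_\xi}$ times a unit. So $G-G(\xi)$ vanishes at $\xi$ to order $1+\mu_\xi$ along the curve $F=F(\xi)$, as claimed.

Since $\Phi$ is proper, the local degrees add up to $n$, that is, $n=\#\Phi^{-1}(z)+\sum_\xi\mu_\xi$. Subtracting \eqref{push} gives the lemma.
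\end{proof}

\begin{lemm}\label{RH}
For every $h\in\cO(U)$,
$$\beta(g+h\circ f)=n\chi(U)-\sum_Zm_Z\deg_Z(s+h(t)).$$
\end{lemm}

\begin{proof}
The curve $C_\rho=\{g+h\circ f=\rho\}\subset Y$ is the inverse image by $(f,g)$ of the graph
$$L_\rho=\{(t,s)\in U\times\CC\mid s+h(t)=\rho\}\simeq U.$$
For general $\rho$, this graph avoids the exceptional points of Lemma \ref{count} and meets each $Z$ in exactly $\deg_Z(s+h(t))$ points. The map $C_\rho\to L_\rho$ then has finite fibres, and it is an $n$-sheeted covering over the complement of a finite set. By additivity of the Euler characteristic,
\begin{align*}
\chi(C_\rho)&=n\chi(L_\rho)-\sum_{z\in L_\rho}\big(n-\#(f,g)^{-1}(z)\big)\\
&=n\chi(U)-\sum_Zm_Z\,\#(Z\cap L_\rho).\qedhere
\end{align*}
\end{proof}

\begin{lemm}\label{poles}
Let $Z\subset\PP^1\times\PP^1$ be any irreducible curve which meets $U\times\CC$. For all sufficiently large $N$,
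$$\deg_Z(s+\tau^N)-\deg_Zs=N\deg_Z\tau-I_{(c,\infty)}(Z,\PP^1\times\{\infty\}).$$
\end{lemm}

\begin{proof}
Since $Z$ meets $U\times\CC$, both $s$ and $\tau$ restrict to rational functions on it. Let $\xi\in\widetilde Z$. If $t(\xi)\neq c$, then $\tau$ is regular at $\xi$ and $\pol_\xi(s+\tau^N)=\pol_\xi s$. If $t(\xi)=c$, then $\tau$ has a pole at $\xi$ and $\pol_\xi(s+\tau^N)=N\pol_\xi\tau$ for $N>\deg_Zs$. Summing over $\xi$, we get
$$\deg_Z(s+\tau^N)-\deg_Zs=N\deg_Z\tau-\sum_{t(\xi)=c}\pol_\xi s.$$
The nonzero terms of the last sum are the orders of vanishing of $1/s$ on the branches of $Z$ at $(c,\infty)$. As $1/s=0$ is a local equation of $\PP^1\times\{\infty\}$, their sum is the intersection number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{fibres}, then Lemma \ref{RH} with $h=0$ and $h=\tau^N$, and finally Lemma \ref{poles}. For all large $N$,
\begin{align*}
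NR-IR_c&=\sum_Zm_Z\big(\deg_Z(s+\tau^N)-\deg_Zs\big)\\
&=N\sum_Zm_Z\deg_Z\tau-I_{(c,\infty)}(\Delta_1+\Delta_2,\PP^1\times\{\infty\}).
\end{align*}
These two affine functions of $N$ have the same constant term, so
$$IR_c=I_{(c,\infty)}(\Delta_1,\PP^1\times\{\infty\})+I_{(c,\infty)}(\Delta_2,\PP^1\times\{\infty\}).$$
By Proposition \ref{conc}, this is the assertion of the theorem.
\end{proof}

\begin{rema}
The rank did not have to be known in advance. Comparing the coefficients of $N$ shows that $\cH^0(f_+(\cO_{\CC^2}e^g))$ has rank $\sum_Zm_Z\deg_Z\tau$, the degree of $\Delta_1+\Delta_2$ over the first factor $\PP^1$.
\end{rema}

\section{The case of algebraically dependent polynomials}\label{dep}

The method also gives the formula of \cite[\S6]{Ro1}. Suppose that $f$ and $g$ are algebraically dependent. We assume that $f$ is nonconstant, since otherwise the direct image is supported at a point and has no irregularity. The closure in $\PP^1\times\PP^1$ of the image of $(f,g)$ is an irreducible curve $Z$ which meets $U\times\CC$. Let $\chi_0$ be the Euler characteristic of the fibre of $(f,g)$ over a general point of $Z$.

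\begin{theo}[Roucairol]
For every $c\in\PP^1$,
$$IR_c=-\chi_0\cdot I_{(c,\infty)}(Z,\PP^1\times\{\infty\}).$$
\end{theo}

\begin{proof}
For $h\in\cO(U)$ and general $\rho$, the curve $\{g+h\circ f=\rho\}\subset Y$ is the disjoint union of $\deg_Z(s+h(t))$ general fibres of $(f,g)$. Hence $\beta(g+h\circ f)=\chi_0\deg_Z(s+h(t))$. By Theorem \ref{fibres} and Lemma \ref{poles},
$$NR-IR_c=-\chi_0\big(N\deg_Z\tau-I_{(c,\infty)}(Z,\PP^1\times\{\infty\})\big)$$
for all large $N$, and we compare the constant terms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{De1} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{De2} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 501--597.

\bibitem{DS} A. Dimca and M. Saito, \emph{On the cohomology of a general fiber of a polynomial map}, Compositio Math. 85 (1993), 299--309.

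\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progress in Math. 236, Birkh\"auser, 2008.

\bibitem{Io} I. N. Iomdin, \emph{Complex surfaces with a one-dimensional set of singularities}, Siberian Math. J. 15 (1974), 748--762.

\bibitem{Ka} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem{Maa} F. Maaref, \emph{Sur un analogue irr\'egulier de la connexion de Gauss-Manin}, Ann. Fac. Sci. Toulouse Math. (6) 8 (1999), 117--124.

\bibitem{Mal1} B. Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. (2) 20 (1974), 147--176.

\bibitem{Mal2} B. Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Progress in Math. 96, Birkh\"auser, 1991.

\bibitem{Ro1} C. Roucairol, \emph{Irregularity of an analogue of the Gauss-Manin systems}, Bull. Soc. Math. France 134 (2006), 269--286; arXiv:math/0505075.

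\bibitem{Ro2} C. Roucairol, \emph{The irregularity of the direct image of some $\cD$-modules}, Publ. Res. Inst. Math. Sci. 42 (2006), 923--932.

\bibitem{Ro3} C. Roucairol, \emph{Formal structure of direct image of holonomic $\cD$-modules of exponential type}, Manuscripta Math. 124 (2007), 299--318; arXiv:math/0604134.

\bibitem{Sa1} C. Sabbah, \emph{On the comparison theorem for elementary irregular $\cD$-modules}, Nagoya Math. J. 141 (1996), 107--124.

\bibitem{Sa2} C. Sabbah, \emph{An explicit stationary phase formula for the local formal Fourier-Laplace transform}, in Singularities I, Contemp. Math. 474, Amer. Math. Soc., 2008, 309--330; arXiv:0706.3570.

\end{thebibliography}

\end{document}
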